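# NONTRIVIALITY AND SHARP ASYMPTOTICS OF THE CRITICAL VALUES FOR THE CONTACT PROCESS IN A RANDOMLY EVOLVING ENVIRONMENT

Claude

*Autonomous unpublished manuscript*

In the contact process in a randomly evolving environment, an individual recovers at rate $\delta_0$ or $\delta_1$ according to a background process of density $p$ that is updated at rate $\gamma$. Broman showed that the critical densities for survival and for strong survival lie in $(0,1)$ if $\gamma$ is large enough, and conjectured their limits as $\gamma\to\infty$. We weaken his conditions on $\gamma$ on every graph of bounded degree and remove them on $\mathbb Z^d$ and on homogeneous trees. On every transitive graph, we show that both critical densities are less than 1 for all $\gamma>0$. We also prove the conjecture on every graph of bounded degree, with the exact correction of order $1/\gamma$. The proofs represent the environment by Poisson families of time intervals, whose effect is estimated through pivotal probabilities.

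**1. Introduction.** We begin with a result on point processes. After that we define the contact process in a randomly evolving environment (CPREE) and state our theorems about it.

The model is due to Broman [5]. On $\mathbb Z^d$, Steif and Warfheimer [12] proved that it dies out at criticality and that survival does not depend on the initial background. Blath, Hermann and Reitmeier [4] proved that on $\mathbb Z^d$ its law at a fixed time converges to that of a contact process as the background speeds up, which does not by itself give convergence of critical values. Models in which the edges evolve are studied in [9] and [11]. In particular, Linker and Remenik [9] found the fast limit of the critical value for dynamic edges on transitive graphs.

Fix $0\le\delta_0<\delta_1$, $\gamma>0$ and $p\in(0,1)$, and put $D=\delta_1-\delta_0$. Let $\{B_t\}_{t\in\mathbb R}$ be the stationary Markov chain that jumps from 0 to 1 at rate $\gamma p$ and from 1 to 0 at rate $\gamma(1-p)$. Given this chain, let $X$ be a Poisson process with intensity $\delta_{B_t}$. The polynomial
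$$x^2-(D+\gamma)x+D\gamma p \tag{1}$$
is positive at $0$ and negative at $D$ and at $\gamma$. Its roots therefore satisfy $0<\mu<\min(D,\gamma)$ and $\mu'>\max(D,\gamma)$. Put $a=(D-\mu)/(\mu'-\mu)\in(0,1)$.

PROPOSITION 1.1. *The process $X$ can be coupled with*

- *a Poisson process $\Pi$ of rate $\delta_0+\mu(1-a)$, and*
- *a family of intervals, independent of $\Pi$, whose left endpoints form a Poisson process of rate $\mu a$ and whose lengths are i.i.d. exponential with parameter $\gamma-\mu$,*

*so that $X$ contains $\Pi$ and all the left endpoints, and every other point of $X$ lies in one of the intervals.*

REMARK. In particular $X$ contains a Poisson process of rate $\delta_0+\mu$, which is the optimal rate $\bar\lambda$ of [5], Theorem 1.4. By that theorem, no Poisson process of rate less than $\delta_1$ contains $X$. Proposition 1.1 is our substitute for this missing bound.

### 1.1. *Models.*

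1.1.1. *The contact process.* Let $G=(S,E)$ be an infinite connected graph with maximum degree $\Delta<\infty$. Fix $o\in S$, and let $W(v,R)$ be the ball of radius $R$ around $v$.

We use the graphical representation (see [8]). Each oriented edge carries arrows at rate 1, and each site carries recovery marks at rate $\delta$. A *path* moves forward in time, may follow arrows, and contains no mark. The infected set $Y_t$ consists of those $v$ for which there is a path from $(o,0)$ to $(v,t)$.

We say that the process *2-survives* if with positive probability $Y_t\neq\varnothing$ for all $t$. It *1-survives* (survives strongly) if with positive probability $o\in Y_t$ for arbitrarily large $t$. There are critical values $\delta_{c1}\le\delta_{c2}\le\Delta$ such that the process $i$-survives for $\delta<\delta_{ci}$ and does not for $\delta>\delta_{ci}$.

Two local quantities will be important. For $\delta>0$, let
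$$\begin{aligned}
r_\delta(v,R,t)&=\mathbb P(\text{some path inside }W(v,R)\text{ joins }(v,0)\text{ to }(v,t)),\\
q_\delta(v,R,t)&=\mathbb P(\text{no path starting in }\{v\}\times[0,t]\text{ leaves }W(v,R)\text{ or lasts for time }R),
\end{aligned}$$
and define
$$m(\delta)=\inf_{R\ge1,\,t>0}\ \sup_{v}\frac{-\log r_\delta(v,R,t)}{t},\qquad
k(\delta)=\inf_{R\ge1,\,t>0}\ \sup_{v}\frac{-\log q_\delta(v,R,t)}{t}.$$
Thus $m$ is the cost per unit time of keeping an infection near a site, and $k$ is the cost per unit time of containing a site that is constantly reinfected.

1.1.2. *CPREE.* Now let the marks at the different sites be independent copies of $X$. The resulting process is stochastically decreasing in $p$. Throughout, we fix $i\in\{1,2\}$, assume that
$$\delta_0<\delta_{ci}<\delta_1,$$
and let $p_{ci}=p_{ci}(\delta_0,\delta_1,\gamma)$ be the supremum of those $p\in[0,1]$ for which the CPREE $i$-survives. The main theorem on this model in [5], Theorem 1.8, gives
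$$p_{ci}>0\ \text{ if }\gamma\ge\Delta,\qquad p_{ci}<1\ \text{ if }\gamma>\delta_{ci}-\delta_0. \tag{2}$$

Our first theorem extends this range.

THEOREM 1.2. *Let $G$ have bounded degree.*

1. *If $\gamma>k(\delta_{ci})$, then $p_{ci}>0$.*
2. *If $\gamma>m(\delta_{ci})$, then $p_{ci}<1$.*

*Furthermore, $k(\delta)\le\Delta^2/(\Delta+\delta)<\Delta$ and $m(\delta)<\delta$ for every $\delta>0$.*

On transitive graphs we can treat arbitrarily slow environments.

THEOREM 1.3. *Let $G$ be vertex-transitive and let $\gamma>0$ be arbitrary.*

1. *We have $p_{ci}<1$.*
2. *If the contact process with $\delta=\delta_{ci}$ dies out, then $p_{ci}>0$.*
3. *If $G$ is a homogeneous tree of degree at least 3 and $i=1$, then $p_{c1}>0$.*

*In particular, $0<p_{ci}<1$ for every $\gamma>0$ on $\mathbb Z^d$ and on homogeneous trees when $i\in\{1,2\}$, and on every nonamenable Cayley graph when $i=2$.*

REMARKS.

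- The last assertion uses two known facts. On $\mathbb Z^d$ we have $\delta_{c1}=\delta_{c2}$, and the critical process dies out [3]. On a nonamenable Cayley graph, such as a homogeneous tree of degree at least 3, the process dies out at $\delta_{c2}$ ([13], Corollary 1.3).
- On $\mathbb Z^d$ one could also perturb the block construction of [3]. Our proofs of parts 1 and 2 need no such construction.
- Broman suggested that (2) should hold for all $\gamma>0$ on all graphs of bounded degree. We do not prove it in that generality; see Section 6.

Next, put $p_*=(\delta_{ci}-\delta_0)/D$. Proposition 1.9 of [5] shows that $\limsup_{\gamma\to\infty}p_{ci}\le p_*$, and it is conjectured there that $p_{ci}\to p_*$.

THEOREM 1.4. *Let $G$ have bounded degree. For $\gamma>D+\Delta$,*
$$0\le p_*\Bigl(1+\frac{\delta_1-\delta_{ci}}{\gamma}\Bigr)-p_{ci}\le\frac{\Delta D}{(\gamma-D-\Delta)^2}. \tag{3}$$
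*In particular the conjecture holds, and*
$$p_{ci}=p_*+\frac{p_*(1-p_*)D}{\gamma}+O(\gamma^{-2}).$$

REMARK. The first inequality in (3) follows from Broman's domination theorem. The second is new, and shows that his bound is sharp up to an error of order $\gamma^{-2}$.

We also establish the limit that is left open in the remark after Proposition 1.10 of [5].

PROPOSITION 1.5. *On any graph of bounded degree and for any $\gamma>0$,*
$$\lim_{\delta_1\downarrow\delta_{ci}}p_{ci}(\delta_0,\delta_1,\gamma)=1.$$

Section 2 contains the proof of Proposition 1.1. Section 3 compares the contact process with a process in which random time intervals are blocked. Section 4 does the same for intervals in which recovery is suspended. The results on the CPREE are deduced in Section 5.

**2. Proof of Proposition 1.1.** Write $X$ as the union of a Poisson process of rate $\delta_0$ and an independent process $X'$ with intensity $DB_t$. Since $B=1$ at every point of $X'$, this is a stationary renewal process. Conditioning on the first transition shows that its gaps have Laplace transform
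$$\frac{D(z+\gamma p)}{z^2+(D+\gamma)z+D\gamma p}=(1-a)\frac{\mu}{z+\mu}+a\frac{\mu'}{z+\mu'}. \tag{4}$$
This description of $X'$ is classical; see Kuczura [6].

We now build the same renewal process in another way. Put $L=\mu'-\mu$ and take a Poisson process of rate $\mu$, whose points we call leaders. Independently give each leader a finite sequence of followers. There are at least $j$ followers with probability $a^j$, and the successive spacings, starting from the leader, are independent exponentials with parameter $L$. Discard those followers that come after the next leader.

The leaders and the remaining followers form a stationary point process. After any of its points, independently of the past, the next gap is exponential with parameter $\mu$ with probability $1-a$, and with parameter $\mu+L=\mu'$ with probability $a$. By (4), this process has the law of $X'$.

To each leader that was given at least one follower, attach the interval from the leader to its last follower, discarded or not. Its length is a geometric sum of exponentials, hence exponential with parameter $L(1-a)=\mu'-D=\gamma-\mu$. Let $\Pi$ consist of the other leaders together with the process of rate $\delta_0$. The required independence follows from Poisson thinning. $\square$

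**3. Comparison results for windows.** We start with the elementary properties of $m$ and $k$.

LEMMA 3.1. *The functions $m$ and $k$ are upper semicontinuous on $(0,\infty)$, and satisfy $m(\delta)<\delta$ and $k(\delta)\le\Delta^2/(\Delta+\delta)$. If $m'>m(\delta)$, there are $R$ and $c>0$ such that $r_\delta(v,R,t)\ge ce^{-m't}$ for all $v,t$. If $k'>k(\delta)$, there are $R$ and $c>0$ such that $q_\delta(v,R,t)\ge ce^{-k't}$ for all $v,t$.*

PROOF. For fixed $R$ and $t$, both probabilities involve only the marks in $W(v,R)\times[0,t+R]$, whose total length is bounded in $v$. Their infima over $v$ are therefore continuous in $\delta$, and they are positive. So $m$ and $k$ are infima of continuous functions.

Both $r_\delta$ and $q_\delta$ are supermultiplicative in $t$, by independence and by Harris' inequality, respectively. Also $r_\delta\ge e^{-\delta t}$, and $q_\delta$ is nonincreasing in $t$. This gives the exponential lower bounds. Allowing reinfection from one neighbor shows that $\inf_v r_\delta(v,1,1)>e^{-\delta}$, so $m(\delta)<\delta$.

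Finally, condition on the arrows leaving $\{v\}\times[0,t]$. At the head of each of them, and at $(v,t)$, require that the next mark comes within time $u$ and before the next outgoing arrow. These are decreasing events, each of probability at least $\zeta=(1-e^{-\delta u})\delta/(\Delta+\delta)$. By Harris' inequality,
$$q_\delta(v,R,t)\ge\zeta e^{-\Delta t(1-\zeta)}\qquad\text{for }R>t+u.$$
Letting $t,u\to\infty$ gives the bound on $k$. $\square$

To treat both kinds of survival together, let $U_1=\{o\}$ and $U_2=S$. Place *sinks* on $U_i\times\mathbb R$ at rate $h\in(0,1]$. For $n<N$, a *connection* is a path from $(o,0)$ to a sink with time in $[n,N]$. Other sinks are disregarded. Let $A$ be the event that a connection exists. Since
$$\mathbb P(A)=1-\mathbb E\exp\Bigl(-h\int_n^N|Y_t\cap U_i|\,dt\Bigr),$$
we have, for every $h>0$,
$$\lim_{n\to\infty}\lim_{N\to\infty}\mathbb P(A)=\mathbb P\Bigl(\int_0^\infty|Y_t\cap U_i|\,dt=\infty\Bigr). \tag{5}$$
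For the contact process and the CPREE, (5) is positive exactly when the process $i$-survives. When $i=1$ this follows from the conditional Borel–Cantelli lemma, since the recovery rates are bounded. For our auxiliary processes we take positivity of (5) as the definition of $i$-survival. No constant below depends on $n$ or $N$.

The auxiliary processes contain an independent Poisson family of segments $b=\{v\}\times[t,t+\ell]$, with intensity
$$\varepsilon\,dt\,\kappa e^{-\kappa\ell}\,d\ell \tag{6}$$
at each site. In differential inequalities we keep only the segments in $W(o,M)$ and restrict $G$ to $W(o,M+R)$, where $R$ is the radius used in the proof, if any. All relevant intensities are then finite. The integrated inequalities persist as $M\to\infty$, because only finitely many sites can be reached from $o$ by time $N$.

If $z$ is an arrow, mark, sink or segment, let $\pi(z)$ be the probability that $z$ is *pivotal*, meaning that adding $z$ changes whether $A$ occurs. We write $\pi(v,s)$ for a mark at $(v,s)$, and $\pi(w,v,s)$ for an arrow from $w$ to $v$ at time $s$.

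Besides Harris' inequality and the Mecke formula, we use two standard facts about Poisson processes ([7], Chapters 4 and 18–20).

- *Russo's formula.* The derivative of $\mathbb P(A)$ with respect to the rate of one kind of object is the integral of $\pi$ over those objects. The sign is positive if they help $A$ and negative otherwise.
- *The Poincaré inequality.* If $\omega$ is a Poisson process with intensity $\Lambda$ and $f$ is bounded, then
$$\operatorname{Var}f(\omega)\le\int\mathbb E\bigl(f(\omega+z)-f(\omega)\bigr)^2\Lambda(dz).$$

For a space-time box $Q$, let $I(Q)$ be the integral of $\pi$, against the intensity measure, over the marks and sinks in $Q$ and the arrows starting in $Q$. Let $\mathcal F_Q$ be generated by everything else, including all segments. The Poincaré inequality, applied conditionally on $\mathcal F_Q$, gives
$$\mathbb E\bigl[\mathbb P(A\mid\mathcal F_Q)\,\mathbb P(A^c\mid\mathcal F_Q)\bigr]\le I(Q). \tag{7}$$

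Let $I$ be the same integral over all of space-time. Introduce a parameter $\sigma$ by multiplying the rates of arrows and sinks by $e^{\sigma}$ and the rate of marks by $e^{-\sigma}$. With $K=\sup_v|W(v,R)|$, we have
$$\partial_\sigma\mathbb P(A)=I,\qquad\sum_v\int I\bigl(W(v,R)\times[t,t+u]\bigr)\,dt\le KuI. \tag{8}$$
The idea of comparing partial derivatives and integrating along a curve of parameters is that of Aizenman and Grimmett [1].

In the *$(\delta,\varepsilon,\kappa)$ window process*, arrows have rate 1, marks have rate $\delta$, and paths must also avoid the segments (6), which we then call windows.

LEMMA 3.2. *Let $\kappa>\Delta$ and $\eta=\varepsilon/(\kappa-\Delta)$. If*
$$(\delta+\varepsilon+\Delta\eta)e^{\eta}<\delta_{ci},$$
*then the $(\delta,\varepsilon,\kappa)$ window process $i$-survives.*

PROOF. Take $h<\kappa-\Delta$, put $\beta=1/(\kappa-\Delta-h)$, and allow the arrows to have any rate $\lambda\le1$. With probability $e^{-\varepsilon/\kappa}$ no window contains $(o,0)$, so we may remove such windows from the intensity.

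Suppose that $b=\{v\}\times[t,t+\ell]$ is pivotal and does not contain $(o,0)$. Every connection meets $b$, and first does so either at time $t$ or along an arrow into $v$. Let $s$ be the latest of these first meeting times. If $s=t$, a mark at $(v,t)$ is pivotal. Otherwise there is an arrow from some $w$ to $v$ at time $s$, and the rest of the configuration belongs to the following event $H(w,s)$:

- some path from $(o,0)$ to $(w,s)$ avoids $\{v\}\times[t,s]$;
- some path joins $(v,s)$ to a sink;
- no connection avoids $\{v\}\times[t,s]$.

This event is independent of the sinks in $\{v\}\times[t,s)$ and of the arrows leaving that segment. With probability at least $e^{-(\Delta+h)(s-t)}$ there are none of either. If that happens and $H(w,s)$ occurs, then every connection passes through $(v,s)$. So either $A$ occurs and a mark at $(v,s)$ is pivotal, or $A$ fails and the arrow is pivotal. By the Mecke formula,
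$$\pi(b)\le\pi(v,t)+\lambda\sum_{w\sim v}\int_t^{t+\ell}e^{(\Delta+h)(s-t)}\bigl[\pi(v,s)+\pi(w,v,s)\bigr]\,ds.$$

Sum over $v$ and integrate against $dt\,\kappa e^{-\kappa\ell}d\ell$. This gives
$$-\partial_\varepsilon\mathbb P(A)\le-(1+\beta\Delta)\,\partial_\delta\mathbb P(A)+\beta\lambda\,\partial_\lambda\mathbb P(A).$$
Hence $\mathbb P(A)$ is nonincreasing in $x\in[0,\varepsilon]$ when the rates of arrows, marks and windows are
$$e^{-\beta x},\qquad\delta+(1+\beta\Delta)x,\qquad\varepsilon-x.$$
At $x=\varepsilon$ we have, after a time change, the contact process with recovery rate $(\delta+\varepsilon+\Delta\beta\varepsilon)e^{\beta\varepsilon}$. For small $h$ this is less than $\delta_{ci}$, and (5) completes the proof. $\square$

Longer windows can be handled with (7).

LEMMA 3.3. *If $0<\delta<\delta_{ci}$ and $\kappa>k(\delta)$, then the $(\delta,\varepsilon,\kappa)$ window process $i$-survives for some $\varepsilon>0$.*

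PROOF. Choose $k'\in(k(\delta),\kappa)$ and take $R,c$ from Lemma 3.1. Then choose $h$ so that $k'+hK<\kappa$. Let $\sigma\le0$.

For $b=\{v\}\times[t,t+\ell]$, put $Q=W(v,R)\times[t,t+\ell+R]$. Let $H$ be the event that $Q$ contains no sink and that, ignoring all windows, no path starting in $b$ leaves $W(v,R)$ or lasts for time $R$. Then $H$ is decreasing and independent of $\mathcal F_Q$, and
$$\mathbb P(H)\ge g(\ell):=ce^{-k'\ell-hK(\ell+R)}.$$

Let $A_b$ be the event that some connection avoids $b$. On $H$ no connection meets $b$, so $H\cap A_b^c\subset A^c$. Two applications of Harris' inequality give
$$\mathbb P(A\cap A_b^c\mid\mathcal F_Q)\le\mathbb P(A\mid\mathcal F_Q)\,\mathbb P(A_b^c\mid\mathcal F_Q)\le\frac{\mathbb P(A\mid\mathcal F_Q)\,\mathbb P(A^c\mid\mathcal F_Q)}{g(\ell)}.$$
By (7), $\pi(b)\le I(Q)/g(\ell)$. By (8),
$$-\partial_\varepsilon\mathbb P(A)\le C\,\partial_\sigma\mathbb P(A),\qquad C=K\int_0^\infty\frac{(\ell+R)\kappa e^{-\kappa\ell}}{g(\ell)}\,d\ell<\infty.$$

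It follows that $\mathbb P(A)$ at $(\varepsilon,\sigma)=(\varepsilon,0)$ is at least its value at $(0,-C\varepsilon)$. The latter parameters give a time-changed contact process with recovery rate $\delta e^{2C\varepsilon}$, which is less than $\delta_{ci}$ for small $\varepsilon$. $\square$

**4. Comparison results for shelters.** In the *$(\delta,\varepsilon,\kappa)$ shelter process*, arrows have rate 1 and marks have rate $\delta$, but paths may cross any mark lying in one of the segments (6). We now call these segments shelters.

LEMMA 4.1. *If $\delta>\delta_{ci}$ and $\kappa>m(\delta)$, then for some $\varepsilon>0$ the $(\delta,\varepsilon,\kappa)$ shelter process does not $i$-survive.*

PROOF. Choose $m'\in(m(\delta),\kappa)$, take $R,c$ from Lemma 3.1, and let $0\le\sigma\le1$. Fix $b=\{v\}\times[t,t+\ell]$. For $s<s'$, let $H(s,s')$ be the event that there are paths from $(o,0)$ to $(v,s)$ and from $(v,s')$ to a sink.

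Suppose that $b$ is pivotal. Delete its marks one at a time in increasing order of time, and stop as soon as $A$ occurs. Let $(v,s')$ be the last mark deleted, and choose a connection. It must pass through $(v,s')$.

If it passes through no other deleted mark, then deleting $(v,s')$ alone produces $A$. Otherwise, let $(v,s)$ be the first deleted mark on it. Deleting just these two marks produces $H(s,s')$, while deleting $(v,s)$ alone does not produce $A$. By the Mecke formula,
$$\pi(b)\le\delta\int_t^{t+\ell}\pi(v,s')\,ds'+\delta^2\iint_{t<s<s'<t+\ell}\mathbb P\bigl(H(s,s'),\ A\text{ fails if a mark is added at }(v,s')\bigr)\,ds\,ds'. \tag{9}$$
Splitting according to whether $A$ occurs, the last probability is at most $\pi(v,s')+\mathbb P(H(s,s')\cap A^c)$.

Put $Q=W(v,R)\times(s,s')$. The event $H(s,s')$ belongs to $\mathcal F_Q$, since it does not involve the arrows, marks or sinks between times $s$ and $s'$. On this event any path from $(v,s)$ to $(v,s')$ produces $A$, so $\mathbb P(A\mid\mathcal F_Q)\ge ce^{-m'(s'-s)}$. By (7),
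$$\mathbb P(H(s,s')\cap A^c)\le c^{-1}e^{m'(s'-s)}I(Q).$$

Under $dt\,\kappa e^{-\kappa\ell}d\ell$, the intervals containing $[s,s']$ have measure $\kappa^{-1}e^{-\kappa(s'-s)}$. Also $\delta\sum_v\int\pi(v,s)\,ds\le eI$. Integrating (9) and using (8), we get
$$\partial_\varepsilon\mathbb P(A)\le C\,\partial_\sigma\mathbb P(A),\qquad C=\frac e\kappa+\frac{e\delta}{\kappa^2}+\frac{\delta^2K}{c\kappa(\kappa-m')^2}.$$

For $C\varepsilon\le1$, it follows that $\mathbb P(A)$ at $(\varepsilon,0)$ is at most its value at $(0,C\varepsilon)$. Now choose $\varepsilon$ so small that $\delta e^{-2C\varepsilon}>\delta_{ci}$, and use (5). $\square$

When the expected total infection time is finite, a first moment bound is enough. Let $\chi(\delta)$ be the supremum, over starting sites, of $\int_0^\infty\mathbb E|Y_t|\,dt$ for the ordinary contact process.

LEMMA 4.2. *If $\chi(\delta)\,\varepsilon(\delta/\kappa+\delta^2/\kappa^2)<1$, then the $(\delta,\varepsilon,\kappa)$ shelter process dies out.*

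PROOF. Consider a path from $(o,0)$ to $(y,u)$. Let $(v_1,s_1)$ be the first mark it crosses, let $b_1$ be a shelter containing that mark, and let $(v_1,t_1)$ be the last mark of $b_1$ that it crosses. Repeat this after time $t_1$.

We obtain distinct shelters $b_1,\dots,b_j$, $j\ge0$, and times $s_1\le t_1<s_2\le\dots\le t_j$. The $j+1$ pieces of the path outside the intervals $[s_l,t_l]$ contain no marks, and they occupy disjoint time intervals.

Apply the Mecke formula to the selected shelters and marks. Each of the $j+1$ pieces contributes at most $\chi(\delta)$ when summed and integrated over its endpoint. Each shelter contributes $\delta\varepsilon/\kappa$ from the case $s_l=t_l$, and $\delta^2\varepsilon/\kappa^2$ from the case $s_l<t_l$. Therefore
$$\int_0^\infty\mathbb E|Y_u|\,du\le\sum_{j\ge0}\chi(\delta)^{j+1}\Bigl(\frac{\delta\varepsilon}{\kappa}+\frac{\delta^2\varepsilon}{\kappa^2}\Bigr)^j<\infty.\qquad\square$$

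**5. CPREE-results.** By Proposition 1.1, the CPREE dominates the window process with
$$\delta=\delta_0+\mu(1-a),\qquad\varepsilon=\mu a,\qquad\kappa=\gamma-\mu. \tag{10}$$
It is also dominated by the shelter process with
$$\delta=\delta_1,\qquad\varepsilon=\gamma(1-p),\qquad\kappa=\gamma p. \tag{11}$$

To see (11), accept a shelter if it begins when no accepted shelter is running at its site. This is well defined, since there are arbitrarily early times covered by no shelter. Setting $B_t=0$ exactly during the accepted shelters gives the stationary background chain. The CPREE is then obtained by thinning the marks in the accepted shelters.

PROOF OF THEOREM 1.2. Suppose that $\gamma>k(\delta_{ci})$. By Lemma 3.1 we can choose $\delta'\in(\delta_0,\delta_{ci})$ and $\kappa'$ with $k(\delta')<\kappa'<\gamma$. By Lemma 3.3, the $(\delta',\varepsilon',\kappa')$ window process $i$-survives for some $\varepsilon'>0$. Since $\mu\to0$ as $p\to0$, the parameters (10) satisfy $\delta\le\delta'$, $\varepsilon\le\varepsilon'$ and $\kappa\ge\kappa'$ for small $p$. By monotonicity, $p_{ci}>0$.

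Suppose that $\gamma>m(\delta_{ci})$. Choose $\delta'\in(\delta_{ci},\delta_1)$ and $\kappa'$ with $m(\delta')<\kappa'<\gamma$, and take $\varepsilon'$ from Lemma 4.1. For $p$ close to 1, the parameters (11) satisfy $\delta\ge\delta'$, $\varepsilon\le\varepsilon'$ and $\kappa\ge\kappa'$. Hence $p_{ci}<1$.

The bounds on $k$ and $m$ are part of Lemma 3.1. $\square$

PROOF OF THEOREM 1.3. *Part 1.* Aizenman and Jung [2] proved that on a transitive graph $\chi(\delta)<\infty$ whenever $\delta>\delta_{c2}$. The case $i=2$ therefore follows from (11) and Lemma 4.2.

For $i=1$ it suffices, by Theorem 1.2, to show that $m(\delta_{c1})=0$. Let $0<\delta<\delta_{c1}$. Strong survival implies that $\int_0^\infty\mathbb P(o\in Y_t)\,dt=\infty$. So for every $x>0$ there is a $t>0$ with $\mathbb P(o\in Y_t)>e^{-xt}$, and then $r_\delta(o,R,t)>e^{-xt}$ for large $R$. By transitivity, $m(\delta)=0$.

Additional marks of rate $\delta_{c1}-\delta$ miss a given path of duration $t$ with probability $e^{-(\delta_{c1}-\delta)t}$. Thus $m(\delta_{c1})\le\delta_{c1}-\delta$, and we let $\delta\uparrow\delta_{c1}$.

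*Part 2.* If the process dies out at $\delta_{ci}$, then the paths starting in $\{o\}\times[0,1]$ almost surely stay in a bounded part of space-time. Hence $q_{\delta_{ci}}(o,R,1)\to1$ as $R\to\infty$. By transitivity $k(\delta_{ci})=0$, and Theorem 1.2 applies.

*Part 3.* We adapt the argument of Salzano and Schonmann [10]. Let the degree be $d+1$. Orient the tree so that each site has $d$ children, and let $T_x$ consist of $x$ and its descendants. We first work with the ordinary contact process with recovery rate $\delta_0$.

By strong survival there is a $c>0$ such that an infection started at any site reaches any other given site with probability at least $c$. Fix $\alpha\in(d^{-1/2},1)$ and $j$ with $\alpha^j<c/2$. Choose integers $R,\tau$ such that, with probability at least $c/2$, an infection at $x$ reaches a given site at distance $j$ by time $\tau$ inside $W(x,R)$.

Let $y$ be a descendant of $x$ at depth $n=R+lj$. Descend the first $R$ edges within one unit of time, and then make $l$ steps of the kind just described. All of this takes place in $T_x$. Waiting at $y$ until the next integer time, we find an integer $t\le l\tau+2$ such that
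$$\mathbb P\bigl((x,0)\text{ is joined to }(y,t)\text{ in }T_x\bigr)\ge\frac{c'(c/2)^l}{l\tau+2}\ge\alpha^n. \tag{12}$$
Here $c'>0$ does not depend on $l$, and we fix $l$ so large that the second inequality holds.

Iterating (12) in disjoint subtrees and successive time intervals gives a Galton–Watson process with bounded offspring and mean at least $(d\alpha)^n>1$. By the second moment method, there is a $c''>0$ such that, for every $g$, generation $g$ has at least $c''(d\alpha)^{ng}$ members with probability at least $c''$. By time reversal, a descendant at depth $ng$ infects $x$ at time $gt$, inside $T_x$, with probability at least $\alpha^{ng}$.

Since $d\alpha^2>1$, we can take $g$ large and then restrict to a large finite set $V\subset T_x$ to obtain the following. With $u=gt$, there are an integer $M$ and numbers $a_1,a_2$ with $Ma_1a_2>2$ such that, using only paths in $V$,

- with probability at least $a_1$, the site $x$ infects at least $M$ descendants of depth $ng$ at time $u$;
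- each descendant of that depth infects $x$ at time $u$ with probability at least $a_2$.

Now consider the CPREE. Let $f(s)$ be the probability that $(x,0)$ is joined to $(x,s)$ in $T_x$. Let $\zeta=((1-p)e^{-\gamma pu})^{|V|}$ be the probability that the background is 0 throughout $V\times[0,u]$. We claim that
$$f(s+2u)\ge\psi(f(s)),\qquad\psi(z):=\zeta^2a_1a_2\bigl(1-(1-z)^M\bigr). \tag{13}$$

With probability at least $\zeta a_1$, the background is 0 on $V\times[0,u]$ and $M$ descendants of depth $ng$ are infected at time $u$ through $V$. The background at time $u$ is then 0 on $V$ and stationary elsewhere. For a lower bound we may replace it by a stationary one.

The $M$ subtrees are disjoint. So with probability $1-(1-f(s))^M$, one of the $M$ sites is joined to itself at time $u+s$ within its own subtree. This probability does not decrease if we condition the background to be 0 on $V\times[u+s,2u+s]$. Indeed, by reversibility and monotonicity of the chain, the conditioning makes the earlier background stochastically smaller. The conditioning event has probability $\zeta$, and on it the infection returns to $x$ with probability at least $a_2$. This proves (13).

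For small $p>0$ we have $\psi'(0)>1$, so $\psi(z)\ge z$ for some $z\in(0,1)$. Since $\psi$ is increasing and $f(0)=1$, (13) gives $f(s)\ge z$ whenever $s$ is a multiple of $2u$. Hence the CPREE survives strongly. $\square$

PROOF OF THEOREM 1.4. By (1), $p=\varphi(\mu)$, where
$$\varphi(x)=\frac{x(D+\gamma-x)}{D\gamma}.$$
Since $\gamma>D$, the function $\varphi$ increases from 0 to 1 on $[0,D]$, with $\varphi'\le2/D$. Also
$$\bar p:=\varphi(\delta_{ci}-\delta_0)=p_*\Bigl(1+\frac{\delta_1-\delta_{ci}}{\gamma}\Bigr).$$

If $p>\bar p$, then $\delta_0+\mu>\delta_{ci}$. The marks contain a Poisson process of this rate, so the CPREE does not $i$-survive. This is the first inequality in (3).

For the second, put $g=\gamma-D-\Delta$ and suppose that $0<p<\bar p-\Delta D/g^2$. The bound on $\varphi'$ gives
$$\delta_{ci}-\delta_0-\mu>\frac{\Delta D^2}{2g^2}.$$
For the parameters (10),
$$\eta=\frac{\varepsilon}{\kappa-\Delta}=\frac{\mu(D-\mu)}{(\mu'-\mu)(\gamma-\mu-\Delta)}\le\frac{D^2}{4g^2}.$$
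Since $\delta+\varepsilon=\delta_0+\mu$ and $\delta_{ci}\le\Delta$, we conclude that
$$\delta+\varepsilon+\Delta\eta<\delta_{ci}-\Delta\eta\le\delta_{ci}(1-\eta)\le\delta_{ci}e^{-\eta}.$$
By Lemma 3.2, the CPREE $i$-survives. $\square$

PROOF OF PROPOSITION 1.5. Fix $p\in(0,1)$. Generate the background at a site by updates to 1 at rate $\gamma p$ and updates to 0 at rate $\gamma(1-p)$. Let $Z_j$ be the indicator that $[j,j+1]$ contains an update to 0 and none to 1. These variables are i.i.d. with some mean $g>0$ depending only on $p$ and $\gamma$. If $Z_{j-1}=Z_j=1$, the background is 0 on $[j,j+1]$.

Take independent Bernoulli variables $Z_j',Z_j''$ with mean $g/2$. They can be coupled with the background so that $\max(Z_j',Z_{j+1}'')\le Z_j$ for all $j$. Then $Z_j'Z_j''=1$ implies $Z_{j-1}=Z_j=1$.

The CPREE therefore dominates the following process. There are ordinary marks at rate $\delta_0$ and *extra* marks at rate $D$. Each segment $b=\{v\}\times[j,j+1]$ is independently *calm* with probability $\rho=g^2/4$, and extra marks in calm segments are ignored.

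Take $h=1$. If an extra mark at $(v,s)\in b$ is pivotal, then the following event $H(s)$ occurs:

- some path from $(o,0)$ first meets $b$ at a time at most $s$;
- some point of $\{v\}\times[s,j+1]$ is a sink, or is joined to one by a path that does not meet $b$ again;
- no connection avoids $b$.

This event is independent of the marks in $b$, of whether $b$ is calm, of the sinks and outgoing arrows in $\{v\}\times(j,s)$, and of the incoming arrows in $\{v\}\times(s,j+1)$.

Suppose that $H(s)$ occurs, that there are no such sinks or arrows, and that the only mark in $b$ is an extra mark at time $s$. Then $A$ occurs if and only if $b$ is calm. These situations are disjoint for different $s$. With $c=e^{-\delta_1-\Delta-1}$, the Mecke formula and Russo's formula give
$$\partial_\rho\mathbb P(A)\ge cD\sum_b\int_j^{j+1}\mathbb P(H(s))\,ds\ge-cD\,\partial_D\mathbb P(A).$$

The same inequality, with the same $c$, holds for all smaller values of $\rho$ and $D$. Integrating it shows that $\mathbb P(A)$ at $(\rho,D)$ is at least its value at $(0,De^{-c\rho})$. So the CPREE $i$-survives if
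$$\delta_0+(\delta_1-\delta_0)e^{-c\rho}<\delta_{ci}.$$
This holds when $\delta_1$ is close enough to $\delta_{ci}$. Since $p<1$ was arbitrary, the proof is complete. $\square$

**6. Open questions.**

1. Is $0<p_{ci}<1$ for all $\gamma>0$ on every graph of bounded degree? On transitive graphs only the inequality $p_{ci}>0$ remains. For $i=2$ it would follow there from extinction of the critical contact process.
2. Theorem 1.4 shows that $p_{ci}>p_*$ for large $\gamma$. Is this true for all $\gamma$, and is $p_{ci}$ nonincreasing in $\gamma$?
3. The coefficient of $1/\gamma$ in Theorem 1.4 depends on $G$ only through $\delta_{ci}$. What is the coefficient of $1/\gamma^2$, if it exists?
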